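\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\dB}{\dot{\mathbb B}}
\newcommand{\ddj}{\dot\Delta_j}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\e}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}

\title{Sharp damping thresholds for partially dissipative hyperbolic systems with non-autonomous coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

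\begin{document}
\maketitle

\begin{abstract}
We consider hyperbolic balance laws in $\R^d$ with a relaxation coefficient $1/b(t)$, under the entropy and Shizuta--Kawashima conditions. Crin-Barat, Shou and Zhu constructed small global solutions in critical Besov spaces when $b$ is monotone and $\limsup b'$ lies below an unspecified small constant. We remove the monotonicity and identify the optimal constant: it is the smallest damping rate $\gamma$ of a characteristic mode. More generally, when $b'$ is bounded above, we prove global existence under an integral condition on $b$. For genuinely nonlinear systems on the line, this condition is also necessary for a result that is uniform in the initial time. Their structural assumptions are not needed when $\inf b>0$ and the data are square integrable.

For the compressible Euler system with damping $K/(1+t)$, dispersion lowers the threshold. Small data in $\B^{d/2+1}_{2,1}$, with vorticity, generate global solutions if $K>3/2$ for $d=2$ and if $K>1$ for $d\ge3$. The values $3/2$ and $1$ are optimal in dimensions two and three.
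\end{abstract}

\section{Introduction}

\subsection{The system}

This paper deals with the Cauchy problem
\begin{equation}\label{system}
\partial_tV+\sum_{k=1}^d\partial_kF^k(V)=\frac{G(V)}{b(t)},\qquad V|_{t=0}=V_0,
\end{equation}
on $\R_+\times\R^d$, $d\ge1$. The maps $F^k$ and $G$ are smooth on a convex open subset of $\R^n$, and $V_0$ is a small perturbation of a constant $\bar V$ with $G(\bar V)=0$. Throughout, $b$ is a positive $C^1$ function and
\[
a(t):=1/b(t).
\]
The source acts on only some of the unknowns: $V=(V_1,V_2)\in\R^{n_1}\times\R^{n_2}$ and $G=(0,G_2)$. The model case is the damped Euler system
\begin{equation}\label{euler}
\partial_t\rho+\dv(\rho u)=0,\qquad
\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla P(\rho)=-\frac{\rho u}{b(t)}.
\end{equation}

\subsection{Aims}

Crin-Barat, Shou and Zhu \cite[Theorem 1]{CSZ} solved \eqref{system} globally for small data in $\dB^{d/2}_{2,1}\cap\dB^{d/2+1}_{2,1}$. In addition to the entropy and Shizuta--Kawashima (SK) conditions, they assume that
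\begin{itemize}
\item $b$ is constant or strictly monotone;
\item $\limsup_{t\to\infty}b'(t)\le c^*$, for a small constant $c^*$ produced by the proof;
\item the flux and the source satisfy three structural identities, recalled in Section \ref{sec:normal}.
\end{itemize}
Our goal is to find how much damping is actually required. We show that monotonicity is unnecessary and that the sharp condition on the slope is $\limsup b'<\gamma$, with $\gamma$ given by \eqref{gamma}. We also weaken the structural identities, and drop them for $L^2$ data when $\inf b>0$.

The constant $\gamma$ is optimal for the class of systems \eqref{system} in every dimension. A particular system may do better if its least damped waves disperse. We determine the threshold for \eqref{euler} with $b(t)=(1+t)/K$: it is $K=(5-d)/2$ for $d=1,2,3$, the case $d=1$ being known.

\subsection{Earlier work on constant damping}

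For $b\equiv1$, small global solutions were constructed by Hanouzet and Natalini \cite{HN}, Yong \cite{Yong}, and Kawashima and Yong \cite{KY}, using the condition introduced in \cite{SK}. Beauchard and Zuazua \cite{BZ} related that condition to the Kalman rank criterion. Critical regularity was reached by Xu and Kawashima \cite{XK} in nonhomogeneous Besov spaces, and by Crin-Barat and Danchin \cite{CD} in homogeneous ones. Shou, Xu and Zhang \cite{SXZ} removed the structural assumptions of \cite{CD} by asking more of the low frequencies.

\subsection{Earlier work on time-dependent damping}

Wirth \cite{Wirth} studied linear partially dissipative systems with time-dependent coefficients. As reported in \cite{CSZ}, Liu, Sheng and Lai \cite{LSL} treated a class of nonlinear systems with $b=(1+t)^\alpha/K$, $0<\alpha\le1$, in Sobolev spaces. The closest result to ours is \cite{CSZ}.

Most of the literature concerns \eqref{euler} with $b=(1+t)^\alpha/K$, where $\alpha=1$ is critical. Let $\alpha=1$. On the line, small solutions are global for $K>2$ and may blow up for $K\le2$; see Pan \cite{Pan1,Pan2} and Sugiyama \cite{Sug1}, and \cite{Sug2} for a recent extension. For $d=2,3$, Hou, Witt and Yin \cite{HWY} and Hou and Yin \cite{HY} obtained global solutions for $K>3-d$. Their data are smooth, irrotational and compactly supported, and the admissible amplitude depends on the support. Whether vorticity can be allowed is left open in \cite[Remark 1.3]{HY}. For general small data, the best range known to us is $K>2$ in all dimensions, due to Crin-Barat, Pan, Shou and Zhu \cite{CPSZ}.

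\subsection{Outline}

The general results are stated in Section \ref{sec:main}, and Section \ref{sec:LP} fixes the functional setting. Section \ref{sec:lyap} contains the Lyapunov inequality on which all the existence results rest. Global existence is proved in Section \ref{sec:global} and blow-up in Section \ref{sec:blowup}. The results on the Euler system are stated and proved in Section \ref{sec:euler}. Two standard computations are deferred to the appendices.

\section{Main results}\label{sec:main}

\subsection{Normal form and the characteristic damping rate}\label{sec:normal}

We always assume that \eqref{system} has an entropy in the sense of \cite{KY}.

\begin{defi}\label{def:entropy}
A smooth function $\eta$ is an entropy if the following hold.
\begin{itemize}
\item $D^2\eta$ is positive definite and the matrices $D^2\eta\,DF^k$ are symmetric.
\item $G(V)=0$ if and only if $U_2:=\nabla_{V_2}\eta(V)=0$.
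\item Where $G=0$, the matrix $DG\,(D^2\eta)^{-1}$ is symmetric and nonpositive, with kernel $\R^{n_1}\times\{0\}$.
\end{itemize}
\end{defi}

We take as unknown $Z=(Z_1,Z_2)$, where $Z_1$ and $Z_2$ are fixed invertible linear images of $V_1-\bar V_1$ and $U_2$ (Appendix \ref{app:normal}). The map $V\mapsto Z$ is a diffeomorphism near $\bar V$, so the Besov norms of $Z$ and $V-\bar V$ used below are equivalent for small functions. The system becomes
\begin{equation}\label{normal}
\partial_tZ+\sum_{k=1}^d\cA^k(Z)\partial_kZ=-a(t)\begin{pmatrix}0\\L(Z)Z_2\end{pmatrix},\qquad Z|_{t=0}=Z_0.
\end{equation}
It has a symmetrizer $\mathcal S(Z)$ with $\mathcal S(0)=I$, and $L(0)$ is symmetric positive definite. Set
\[
A^k:=\cA^k(0),\qquad A_\omega:=\sum_k\omega_kA^k,\qquad B:=\operatorname{diag}(0,L(0)).
\]
These matrices are symmetric. The quantity that governs our results is
\begin{equation}\label{gamma}
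\gamma:=\min\big\{Br\cdot r\ :\ \omega\in\mathbb S^{d-1},\ r\text{ a unit eigenvector of }A_\omega\big\}.
\end{equation}
The minimum is taken over a compact set. The (SK) condition says that no eigenvector of any $A_\omega$ lies in $\ker B$, so it is equivalent to $\gamma>0$. We assume it from now on.

One of our statements uses the following property.
\begin{itemize}
\item[(S)] The first $n_1$ components of each $F^k$ are constant on $\{G=0\}$ near $\bar V$.
\end{itemize}
The unknown of \cite{CSZ} is the linear part of our $Z$. The identities assumed there, $A^k_{1,1}=0$, $N^k_1(Z_1,0)=0$ and $Q(Z_1,0)=0$, amount to (S) together with the requirement that $\{G=0\}$ be affine near $\bar V$.

\subsection{Statements}

For $\nu>0$, define
\[
\beta_\nu(t):=\int_t^\infty\exp\Big(-\nu\int_t^\tau a(s)\,ds\Big)d\tau\in(0,\infty].
\]

\begin{defi}
The function $b$ satisfies $(H_\nu)$, with constant $M>0$, if
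\[
b'(t)\le M\quad\text{and}\quad\beta_\nu(t)\le Mb(t)\qquad\text{for all }t\ge0.
\]
\end{defi}

\emph{Every $b$ with $\limsup_{t\to\infty}b'(t)<\nu$ satisfies $(H_\nu)$}; see Lemma \ref{lem:weight}.

\begin{thm}\label{thm:global}
Let $d\ge1$, and let $b$ satisfy $(H_\gamma)$ with constant $M$. There are $\e_0,C>0$, depending only on the system, $\bar V$ and $M$, with the following properties.
\begin{enumerate}
\item[(i)] Assume {\rm(S)}. If
\[
\e:=\|Z_0\|_{\dB^{d/2}_{2,1}}+b(0)\|Z_0\|_{\dB^{d/2+1}_{2,1}}\le\e_0,
\]
then \eqref{normal} has a unique solution in $C(\R_+;\dB^{d/2}_{2,1}\cap\dB^{d/2+1}_{2,1})$. For all $T>0$,
\begin{equation}\label{mainest}
\|Z\|_{\widetilde L^\infty_T(\dB^{d/2}_{2,1})}+\|bZ\|_{\widetilde L^\infty_T(\dB^{d/2+1}_{2,1})}
+\|b^{\frac12}Z\|_{\widetilde L^2_T(\dB^{d/2+1}_{2,1})}+\|b^{-\frac12}Z_2\|_{\widetilde L^2_T(\dB^{d/2}_{2,1})}\le C\e.
\end{equation}
\item[(ii)] Assume $b_*:=\inf b>0$, but not {\rm(S)}. If
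\[
\e:=b_*^{-d/2}\|Z_0\|_{L^2}+b(0)\|Z_0\|_{\dB^{d/2+1}_{2,1}}\le\e_0,
\]
then \eqref{normal} has a unique solution in $C(\R_+;\B^{d/2+1}_{2,1})$, and
\[
b_*^{-d/2}\|Z(t)\|_{L^2}+b(t)\|Z(t)\|_{\dB^{d/2+1}_{2,1}}\le C\e\qquad\text{for all }t\ge0.
\]
\end{enumerate}
\end{thm}

\begin{rem}
Here are some examples.
\begin{itemize}
\item For $b=(1+t)/K$, condition $(H_\gamma)$ holds if and only if $K\gamma>1$.
\item For $b=(1+t)^\alpha\big(2+\sin\log(1+t)\big)$ with $\alpha<1$, it holds because $b'\to0$.
\item It holds whenever $b$ lies between two positive constants and $b'$ is bounded above, however large that bound is.
\end{itemize}
\end{rem}

The next result treats coefficients whose growth is exactly critical. It does not require (S).

\begin{thm}\label{thm:border}
Assume that $d=1$, or that the eigenvalues of $A_\omega$ have constant multiplicities. Suppose that $b'$ is bounded above, $b(t)/t\to\gamma$ and $\beta_\gamma(0)<\infty$. Then all sufficiently small $Z_0\in\B^{d/2+1}_{2,1}$ generate global solutions, and
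\[
\|Z(t)\|_{\dB^{d/2+1}_{2,1}}\le C\exp\Big(-\gamma\int_0^ta\Big)\|Z_0\|_{\B^{d/2+1}_{2,1}}.
\]
\end{thm}

We turn to the converse, in which $b$ is arbitrary and $1/\infty=0$.

\begin{thm}\label{thm:blowup}
Let $d=1$. Assume that $A^1$ has simple eigenvalues, and that the minimum \eqref{gamma} is attained by a field that is genuinely nonlinear at $\bar V$. There is $C_*$, depending only on the system and $\bar V$, with the following property. For all $t_0\ge0$, $m>1/\beta_\gamma(t_0)$ and $\delta>0$, there is $Z_0\in C_c^\infty(\R)$ such that
\[
\|Z_0\|_{L^2}+\|Z_0\|_{\dB^{1/2}_{2,1}}\le\delta,\qquad\|Z_0\|_{\dB^{3/2}_{2,1}}\le C_*m,
\]
and the gradient of the solution with $Z(t_0)=Z_0$ blows up in finite time.
\end{thm}

\begin{cor}\label{cor:iff}
Let the system be as in Theorem \ref{thm:blowup}.
\begin{enumerate}
\item[(a)] Assume {\rm(S)} and $\sup b'<\infty$. Then $(H_\gamma)$ is equivalent to the following statement: there is $\e_0>0$ such that, for every $t_0\ge0$, all data with
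$\|Z(t_0)\|_{\dB^{1/2}_{2,1}}+b(t_0)\|Z(t_0)\|_{\dB^{3/2}_{2,1}}\le\e_0$
generate solutions on $[t_0,\infty)$.
\item[(b)] Assume that $\inf b>0$ and that $b'$ has a limit in $[0,\infty]$. Then all sufficiently small $Z_0\in\B^{3/2}_{2,1}$ generate global solutions if and only if
\[
\int_0^\infty\exp\Big(-\gamma\int_0^t\frac{ds}{b(s)}\Big)dt<\infty.
\]
\end{enumerate}
\end{cor}

For instance, if $\gamma/b(t)=1/t+\theta/(t\log t)$ for large $t$, the criterion in (b) reads $\theta>1$.

\begin{rem}
The constant $\gamma$ cannot be increased in any dimension. Append to \eqref{system} the equation $\partial_tv+v\partial_1v=-\gamma av$. This preserves the entropy condition, (S) and the value of $\gamma$. Along characteristics, $y=-\partial_1v$ solves $y'=y^2-\gamma ay$. Hence data $mh\varphi(x/h)$ with $\varphi\in C_c^\infty$, $\partial_1\varphi(0)=-1$ and $h$ small give the conclusion of Theorem \ref{thm:blowup}, with indices $d/2$ and $d/2+1$.
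\end{rem}

\begin{rem}
We do not remove the one-sided bound $b'\le M$. We still need (S) when $\inf b=0$ or $Z_0\notin L^2$. Theorem 1 of \cite{CSZ} also contains $L^1$-in-time bounds, which we neither use nor extend.
\end{rem}

\subsection{Ideas of the proofs}

At frequencies much larger than $a(t)$, a wave polarized along a unit eigenvector $r$ is damped at the rate $a(t)\,Br\cdot r$. Its slope obeys a Riccati equation, and a slope $m$ at time $t$ blows up when $m\beta_\gamma(t)>1$. This explains both $\gamma$ and $(H_\gamma)$.

The proof in \cite{CSZ} follows each dyadic block across the frequency threshold $2^jb(t)\sim1$. Monotonicity ensures that the threshold is crossed at most once. We use instead one functional per block for all times, built from the compensating matrix of \cite{SK} with no loss in the rate. Its corrector is made nonpositive, so that any decrease of $b$ has a favorable sign.

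Theorem \ref{thm:global}(ii) then follows from the entropy inequality, in the manner of the damping estimates of Mascia and Zumbrun \cite{MZ}. For part (i) we use $\widetilde L^2$ norms in time as in \cite{XK}, and a low-frequency corrector whose coefficient is an average of past values of $b$. Theorem \ref{thm:blowup} uses the wave decomposition of John \cite{John}.

\section{Littlewood--Paley decomposition and preliminaries}\label{sec:LP}

We use the homogeneous blocks $\ddj$, the cut-offs $\dot S_j$ and the norms of \cite{BCD}:
\[
\|f\|_{\dB^s_{p,1}}=\sum_{j\in\Z}2^{js}\|\ddj f\|_{L^p},\qquad
\|f\|_{\widetilde L^r_T(\dB^s_{2,1})}=\sum_{j\in\Z}2^{js}\|\ddj f\|_{L^r(0,T;L^2)}.
\]
For $s>0$, $\B^s_{2,1}=L^2\cap\dB^s_{2,1}$. We write $Z_j=\ddj Z$, with components $Z_{1,j}$ and $Z_{2,j}$. The symbol $q(Z)$ stands for any smooth matrix-valued function with $q(0)=0$.

We recall the local theory; see \cite[Chapter 4]{BCD} and \cite{XK}. A continuous factor $a(t)$ in the source does not affect it. Data in $\B^{d/2+1}_{2,1}$ with values near $0$ generate a unique maximal solution in $C([0,T^*);\B^{d/2+1}_{2,1})$. For $T<T^*$ it belongs to $\widetilde L^\infty_T(\dB^{d/2+1}_{2,1})$, and it keeps any higher regularity of the data. If $T^*<\infty$ and $Z$ stays in a small ball, then $\int_0^{T^*}\|\nabla Z\|_{L^\infty}dt=\infty$. All a priori estimates below concern such solutions. As long as $\|Z\|_{L^\infty}$ is small, the entropy gives (Appendix \ref{app:normal})
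\begin{equation}\label{L2}
\|Z(t)\|_{L^2}\lesssim\|Z_0\|_{L^2}.
\end{equation}

Set
\[
z_j:=\|Z_j\|_{L^2},\qquad e_j:=\sum_{k\le j}2^{(d+2)(k-j)}z_k+\sum_{k>j}(k-j)z_k.
\]
Then $z_j\le e_j$. For $0<s\le d/2+1$ and any seminorm $\|\cdot\|_*$ on functions of time that we use (a point value or a weighted Lebesgue norm), the triangle inequality gives
\begin{equation}\label{envelope}
\sum_j2^{js}\|e_j\|_*\lesssim\sum_j2^{js}\|z_j\|_*.
\end{equation}
The following form of the usual nonlinear estimates is proved in Appendix \ref{app:tools}.

\begin{lem}\label{lem:nonlinear}
If $\|Z\|_{L^\infty}$ is small, then
\begin{gather*}
\|\ddj(q(Z)Z)\|_{L^2}\lesssim\|Z\|_{L^\infty}e_j,\qquad
\|[\ddj,q(Z)]\nabla Z\|_{L^2}\lesssim\|\nabla Z\|_{L^\infty}e_j,\\
\|\ddj(q(Z)\nabla Z)\|_{L^2}\lesssim\big(2^j\|Z\|_{L^\infty}+\|\nabla Z\|_{L^\infty}\big)e_j.
\end{gather*}
\end{lem}

Condition $(H_\nu)$ enters only through $b'\le M$ and the next lemma. Functions such as $\beta_\nu$ are familiar multipliers for damped wave equations \cite{LNZ}.

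\begin{lem}\label{lem:weight}
If $\limsup b'<\nu$, then $(H_\nu)$ holds. If $(H_\nu)$ holds, there are $\nu_1\in(0,\nu)$ and a $C^1$ function $w$ such that
\[
w\sim b\qquad\text{and}\qquad w'\le\nu_1aw,
\]
with constants depending only on $\nu$ and $M$.
\end{lem}

\begin{proof}
Suppose $b'\le\nu-\delta$ on $[t_*,\infty)$. For $\tau\ge t\ge t_*$,
\[
\partial_\tau\big(b(\tau)e^{-\nu\int_t^\tau a}\big)\le-\delta e^{-\nu\int_t^\tau a},
\]
so $\beta_\nu(t)\le b(t)/\delta$. On $[0,t_*]$, the functions $b'$ and $\beta_\nu/b$ are bounded. This proves the first claim.

For the second, take $w=\beta_\nu+b/(2M)$. Since $\beta_\nu'=\nu a\beta_\nu-1$, we have $w'\le\nu aw-\frac12$. Moreover $aw\le M_1:=M+1/(2M)$, so $w'\le(\nu-\frac1{2M_1})aw$.
\end{proof}

\section{A Lyapunov functional with the sharp rate}\label{sec:lyap}

\subsection{The compensating matrix}

We call $\gamma'\in(0,\gamma]$ \emph{admissible} if there is a bounded measurable family of real skew-symmetric matrices $\cK(\omega)$ such that
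\begin{equation}\label{comp}
2B-[\cK(\omega),A_\omega]\ge2\gamma'I\qquad\text{for all }\omega\in\mathbb S^{d-1}.
\end{equation}

\begin{lem}\label{lem:comp}
Every $\gamma'\in(0,\gamma)$ is admissible. If $d=1$, or if the multiplicities of the eigenvalues of $A_\omega$ are constant, then $\gamma$ is admissible.
\end{lem}

\begin{proof}
Fix $\omega$. Let $\lambda_i$ be the distinct eigenvalues of $A_\omega$, with orthogonal eigenprojections $\Pi_i$. The matrix
\[
\cK=\sum_{i\ne l}\frac{2\,\Pi_iB\Pi_l}{\lambda_l-\lambda_i}
\]
is skew-symmetric, and $2B-[\cK,A_\omega]=2\sum_i\Pi_iB\Pi_i\ge2\gamma I$. In the two special cases the spectral gaps are bounded below, so this family is bounded. In general, for $\gamma'<\gamma$, the matrix built at $\omega$ satisfies \eqref{comp} in a neighborhood of $\omega$. A finite covering of the sphere yields a piecewise constant family.
\end{proof}

\subsection{The localized inequality}

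Put
\[
\mu_j(t):=2^jb(t),\qquad\Theta(t):=\|\nabla Z\|_{L^\infty}+a\|Z\|_{L^\infty}.
\]
Note that $2^j=a\mu_j$. We also write \eqref{normal} as
\begin{equation}\label{semilinear}
\partial_tZ+\sum_kA^k\partial_kZ+aBZ=\cF,\qquad\cF=q(Z)\nabla Z+a\,q(Z)Z_2.
\end{equation}
By Lemma \ref{lem:nonlinear},
\begin{equation}\label{Fj}
\|\ddj\cF\|_{L^2}\lesssim\big(2^j\|Z\|_{L^\infty}+\Theta\big)e_j.
\end{equation}

\begin{prop}\label{prop:lyap}
Let $\gamma'$ be admissible and $b'\le M$. If $\|Z\|_{L^\infty}$ is small enough, there are functionals $\cH_j$ with $\frac12z_j^2\le\cH_j\le2z_j^2$ and
\begin{equation}\label{lyap}
\cH_j'+2\gamma'a\cH_j\le\frac{Ca}{1+\mu_j}z_j^2+C\Theta e_jz_j.
\end{equation}
The constants depend only on the system, $\gamma'$ and $M$.
\end{prop}

\begin{proof}
With the unitary Fourier transform and $\omega=\xi/|\xi|$, define
\[
\cJ_j:=\int\frac{2^j}{|\xi|}\big\langle i\cK(\omega)\widehat Z_j,\widehat Z_j\big\rangle\,d\xi-C_0z_j^2.
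\]
The integral is real, and we choose $C_0$ so that $-2C_0z_j^2\le\cJ_j\le0$. Let $R=1+8C_0$ and
\[
\theta_j:=\frac1{R+\mu_j},\qquad\cH_j:=\int\mathcal S(Z)Z_j\cdot Z_j\,dx+\theta_j\cJ_j.
\]
Then $\frac12z_j^2\le\cH_j\le2z_j^2$, and more precisely
\begin{equation}\label{Hclose}
|\cH_j-z_j^2|\lesssim(\theta_j+\|Z\|_{L^\infty})z_j^2.
\end{equation}

Localizing \eqref{normal} gives
\[
\partial_tZ_j+\sum_k\cA^k(Z)\partial_kZ_j+aBZ_j=\sum_k[\cA^k(Z),\ddj]\partial_kZ+a\ddj(q(Z)Z).
\]
The matrices $\mathcal S\cA^k$ are symmetric, and $|\partial_tZ|\lesssim\Theta$. By Lemma \ref{lem:nonlinear},
\begin{equation}\label{h1}
\frac d{dt}\int\mathcal S(Z)Z_j\cdot Z_j\,dx\le-2a\int\langle B\widehat Z_j,\widehat Z_j\rangle\,d\xi+C\Theta e_jz_j.
\end{equation}
From \eqref{semilinear} and \eqref{Fj},
\[
\cJ_j'\le2^j\int\big\langle[\cK,A_\omega]\widehat Z_j,\widehat Z_j\big\rangle\,d\xi+Caz_j^2+C\big(2^j\|Z\|_{L^\infty}+\Theta\big)e_jz_j.
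\]
Since $2^j\theta_j=a-Ra\theta_j\le a$, it follows that
\begin{equation}\label{h2}
\theta_j\cJ_j'\le a\int\big\langle[\cK,A_\omega]\widehat Z_j,\widehat Z_j\big\rangle\,d\xi+Ca\theta_jz_j^2+C\Theta e_jz_j.
\end{equation}
Finally, $\theta_j'=-2^j\theta_j^2b'\ge-Ma\theta_j$. Because $\cJ_j\le0$,
\begin{equation}\label{h3}
\theta_j'\cJ_j\le2C_0Ma\theta_jz_j^2.
\end{equation}
Add \eqref{h1}--\eqref{h3}, and use \eqref{comp} and \eqref{Hclose}.
\end{proof}

For $0<s\le d/2+1$, let
\[
\cN_s:=\sum_j2^{js}\cH_j^{1/2}\sim\|Z\|_{\dB^s_{2,1}}.
\]
Differential inequalities for such norms are understood in integrated form. Dividing \eqref{lyap} by $2\cH_j^{1/2}$ and using \eqref{envelope}, we get
\begin{equation}\label{Ns}
\cN_s'+\gamma'a\cN_s\le Ca\sum_j\frac{2^{js}z_j}{1+\mu_j}+C\Theta\cN_s.
\end{equation}
For any $\delta>0$, splitting the sum at $\mu_j=1/\delta$ bounds it by $C\delta\cN_s+C_\delta b^{-s}\|Z\|_{L^2}$. Given $\gamma'<\gamma$, we build the functionals with a rate in $(\gamma',\gamma)$ and take $\delta$ small. With \eqref{L2}, this gives
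\begin{equation}\label{damping}
\cN_s'+\gamma'a\cN_s\le Cab^{-s}\|Z_0\|_{L^2}+C\Theta\cN_s.
\end{equation}

\section{Proofs of Theorems \ref{thm:global} and \ref{thm:border}}\label{sec:global}

In the proof of Theorem \ref{thm:global}, $w$ and $\nu_1<\gamma$ are given by Lemma \ref{lem:weight}, and $\gamma'\in(\nu_1,\gamma)$ is fixed.

\subsection{Square integrable data: Theorem \ref{thm:global}(ii)}

Let $Y=w\cN_{d/2+1}$. Splitting at the frequency $1/b$ and using \eqref{L2}, we have
\[
\|Z\|_{L^\infty}\lesssim b^{-d/2}\|Z\|_{L^2}+b\cN_{d/2+1}\lesssim\e+Y,
\qquad\text{so}\qquad\Theta\lesssim a(\e+Y).
\]
Multiplying \eqref{damping} by $w$ yields
\[
Y'+(\gamma'-\nu_1)aY\le Ca\e+Ca(\e+Y)Y,\qquad Y(0)\lesssim\e.
\]
While $C(\e+Y)\le(\gamma'-\nu_1)/2$, this implies $Y\lesssim\e$. For small $\e_0$, a continuity argument keeps $Y$ and $\|Z\|_{L^\infty}$ of size $O(\e)$ on $[0,T^*)$. The continuation criterion gives $T^*=\infty$. \qed

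\subsection{Homogeneous data: Theorem \ref{thm:global}(i)}

We first assume $Z_0\in\B^{d/2+1}_{2,1}$. Fix $T<T^*$ and put
\[
\|f\|_a:=\Big(\int_0^Tf^2a\,dt\Big)^{1/2},\qquad y_j:=\|Z_{2,j}\|_{L^2},\qquad
P_j:=\|\mu_jz_j\|_a,\qquad Q_j:=\|y_j\|_a,
\]
\[
X_j:=\sup_{[0,T]}(1+\mu_j)z_j+P_j+Q_j,\qquad X_j^0:=(1+\mu_j(0))z_j(0),\qquad X:=\sum_j2^{jd/2}X_j.
\]
Then $X$ is equivalent to the left-hand side of \eqref{mainest}. Suppose that $X$ is small. Then $\|Z\|_{L^\infty}\lesssim X$ and $\Theta\lesssim aX$.

By (S), the flux in the conservation law for $Z_1$ vanishes when $Z_2=0$. Hence $A^k_{1,1}=0$, and the first component of $\cF$ in \eqref{semilinear} is $\dv g$ with $g=q(Z)Z_2$. Define
\[
f_j:=\|\ddj g\|_{L^2}+b\|\ddj\cF\|_{L^2},\qquad\Phi_j:=\|f_j\|_a+X\|\mu_je_j\|_a.
\]
Recall that $\widetilde L^\infty_T(\dB^{d/2}_{2,1})$ acts on $\widetilde L^2_T(\dB^{d/2}_{2,1})$ by multiplication and is stable under composition with $q$ \cite[Chapter 2]{BCD}. We apply this to $q(Z)\,b^{-1/2}Z_2$ and $q(Z)\,b^{1/2}\nabla Z$. Together with \eqref{envelope}, it gives
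\begin{equation}\label{Phi}
\sum_j2^{jd/2}\Phi_j\lesssim X^2.
\end{equation}

\subsubsection*{Step 1: The basic energy estimate}

Take the scalar product of the localized equation \eqref{semilinear} with $Z_j$, and integrate by parts in the term $\dv g$. We obtain
\begin{equation}\label{basic}
(z_j^2)'+cay_j^2\le Caf_j(\mu_jz_j+y_j).
\end{equation}
Therefore
\begin{equation}\label{step1}
\sup_{[0,T]}z_j^2+Q_j^2\lesssim\Xi_j:=(X_j^0)^2+\Phi_jX_j.
\end{equation}

\subsubsection*{Step 2: Dissipation at low frequencies}

We fix $j$ and omit it from $z,y,f,\mu$. Let $\bar\mu=\min(1,\mu)$, and define $r$ by
\[
r'=a(\bar\mu-r),\qquad r(0)=\bar\mu(0).
\]
Clearly $0<r\le1$. Since $\bar\mu'\le Ma\bar\mu$ almost everywhere,
\[
\big(\bar\mu-(1+M)r\big)'\le-a\big(\bar\mu-(1+M)r\big).
\]
It follows that
\begin{equation}\label{r}
\bar\mu\le(1+M)r\qquad\text{and}\qquad|r'|\lesssim ar.
\end{equation}

The matrix $\sum_k\omega_kA^k_{2,1}$ is injective for every unit $\omega$. Otherwise, since $A^k_{1,1}=0$, some vector $(\zeta,0)\ne0$ would lie in $\ker A_\omega\cap\ker B$, contradicting (SK). Consider
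\[
\mathcal C:=2^{-j}\int\sum_kA^k_{2,1}\partial_kZ_{1,j}\cdot Z_{2,j}\,dx,\qquad|\mathcal C|\lesssim zy.
\]
We differentiate using \eqref{semilinear}. The injectivity and the bound $\|Z_{1,j}\|_{L^2}^2\ge z^2-zy$ give, for some $c_1>0$,
\[
\mathcal C'\le-2c_1a\mu z^2+Ca\big(\mu zy+z(y+f)\big).
\]
Let $\mathcal G=r\mathcal C+c_1r^2z^2$, so that $|\mathcal G|\lesssim z^2$. Differentiating $r^2$ produces the term $2c_1ar(\bar\mu-r)z^2$. Its positive part is absorbed by $-2c_1ar\mu z^2$. By \eqref{basic} and \eqref{r},
\[
\mathcal G'+2c_1ar^2z^2\le Ca\big(\mu zy+rz(y+f)+f(\mu z+y)\big).
\]
Integrating, and using Young's inequality and \eqref{step1}, we find
\begin{equation}\label{step2}
\|rz_j\|_a^2\lesssim\Xi_j+\Phi_j^2+P_jQ_j.
\end{equation}

\subsubsection*{Step 3: The weighted estimate}

Multiply \eqref{lyap} by $4^jw^2\sim\mu_j^2$. Since $\mu_j^2/(1+\mu_j)\le\mu_j\bar\mu\lesssim\mu_jr$,
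\[
(4^jw^2\cH_j)'+2(\gamma'-\nu_1)a\,4^jw^2\cH_j\le Ca\,\mu_jz_j\,(rz_j+X\mu_je_j).
\]
Integration and Young's inequality give
\[
\sup_{[0,T]}\mu_j^2z_j^2+P_j^2\lesssim(X_j^0)^2+\|rz_j\|_a^2+\Phi_j^2.
\]
Combining this with \eqref{step1} and \eqref{step2}, we get
\[
X_j^2\lesssim\Xi_j+\Phi_j^2+X_j\Xi_j^{1/2}.
\]
Two applications of Young's inequality yield $X_j\lesssim X_j^0+\Phi_j$. By \eqref{Phi},
\[
X\lesssim\e+X^2.
\]
As $X$ is continuous in $T$, we conclude for small $\e_0$ that $X\lesssim\e$ for all $T<T^*$. Hence $T^*=\infty$.

\subsubsection*{Step 4: General data and uniqueness}

We finish as in \cite{CD,CSZ}. The data $({\rm Id}-\dot S_{-m})Z_0$ belong to $\B^{d/2+1}_{2,1}$ and tend to $Z_0$. The corresponding solutions satisfy \eqref{mainest} uniformly in $m$.

The difference $D=Z-\widetilde Z$ of two of them solves a symmetrizable system with coefficients $\cA^k(Z)$. Its source is $\sum_k(\cA^k(\widetilde Z)-\cA^k(Z))\partial_k\widetilde Z$ plus the difference of the relaxation terms. On $[0,T]$, this source is bounded in $\dB^{d/2}_{2,1}$ by $C_T\|D\|_{\dB^{d/2}_{2,1}}$. The commutator estimate \cite[Lemma 2.100]{BCD} and Gronwall's lemma give
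\[
\|D(t)\|_{\dB^{d/2}_{2,1}}\le C_T\|D(0)\|_{\dB^{d/2}_{2,1}}\qquad(0\le t\le T).
\]
The approximations thus converge in $C([0,T];\dB^{d/2}_{2,1})$ to a solution, which satisfies \eqref{mainest} by Fatou's lemma. Each of its blocks is continuous in time, so the $\widetilde L^\infty_T$ bound gives continuity in $\dB^{d/2+1}_{2,1}$. The same difference estimate proves uniqueness. \qed

\subsection{Critical growth: Theorem \ref{thm:border}}

Let $\e=\|Z_0\|_{\B^{d/2+1}_{2,1}}$ and $E(t)=\exp(\gamma\int_0^ta)$. The hypotheses give
\[
a\lesssim(1+t)^{-1},\qquad E(t)=t^{1+o(1)}\ \text{ as }t\to\infty,\qquad\int_0^\infty E^{-1}dt<\infty.
\]
By Lemma \ref{lem:comp}, we may take $\gamma'=\gamma$ in \eqref{Ns}. With $\cN=\cN_{d/2+1}$, this yields
\[
(E\cN)'\le CE\Big(a^2\|Z\|_{\dB^{d/2}_{2,1}}+\cN^2+a\cN\|Z\|_{\dB^{d/2}_{2,1}}\Big).
\]
Suppose $E\cN\le\Lambda\e$ on $[0,T]$, with $\Lambda\ge1$ and $\Lambda\e$ small. Interpolation with \eqref{L2} gives
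\[
\|Z\|_{\dB^{d/2}_{2,1}}\lesssim\Lambda^\vartheta\e E^{-\vartheta},\qquad\vartheta=\frac d{d+2}.
\]
The functions $a^2E^{1-\vartheta}$, $E^{-1}$ and $aE^{-\vartheta}$ are integrable on $\R_+$. Hence
\[
E\cN\le C\e(1+\Lambda^\vartheta+\Lambda^2\e)\quad\text{on }[0,T].
\]
This is at most $\Lambda\e/2$ if we take $\Lambda$ large and then $\e$ small. A continuity argument concludes the proof. \qed

\section{Proofs of Theorem \ref{thm:blowup} and Corollary \ref{cor:iff}}\label{sec:blowup}

\subsection{Blow-up}

Write \eqref{normal} as $\partial_tZ+\cA(Z)\partial_xZ=a\mathcal R(Z)$, so that $\mathcal R(0)=0$ and $D\mathcal R(0)=-B$. Near $0$, let $\lambda_i(Z)$ be the eigenvalues of $\cA(Z)$, with smooth dual bases of eigenvectors $r_i(Z)$ and $l_i(Z)$. Let $p$ be the field in the statement, normalized by $\nabla\lambda_p\cdot r_p=1$ at $0$.

Set $W_i=l_i(Z)\partial_xZ$. We differentiate the equation in $x$ and use
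\[
\partial_tZ+\lambda_k\partial_xZ=\sum_j(\lambda_k-\lambda_j)W_jr_j+a\mathcal R.
\]
This gives John's formula with a source:
\begin{equation}\label{john}
\partial_tW_i+\partial_x(\lambda_iW_i)=\sum_{j\ne k}\Gamma_{ijk}(Z)W_jW_k+a\sum_kg_{ik}(Z)W_k.
\end{equation}
Here $\Gamma_{ijk}=(\lambda_j-\lambda_k)l_i(Dr_k)r_j$ and $g_{ik}=l_i\big((D\mathcal R)r_k-(Dr_k)\mathcal R\big)$. Since $\cA(0)$ is symmetric, $g_{pp}(0)=-\gamma$.

Because $m\beta_\gamma(t_0)>1$, the solution of
\begin{equation}\label{riccati}
y'=y^2-\gamma ay,\qquad y(t_0)=m,
\end{equation}
tends to $+\infty$ at a finite time $T_0$. Let $T=T_0+1$. Fix $\varphi\in C_c^\infty(\R)$ with $\varphi'(0)=-1$, and take
\[
Z_0(x)=mh\,\varphi(x/h)\,r_p(0).
\]
By scaling, these data have the required norms for small $h$. In what follows, constants may depend on $m$, $T$ and $b$, but not on $h$. Initially $\|W\|_{L^1}=O(h)$, $\|W_i\|_{L^\infty}=O(h)$ for $i\ne p$, and $W_p(t_0,0)=-m+O(h)$.

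Consider a subinterval $[t_0,T']$ of $[t_0,T]$ on which the smooth solution exists, $Z$ stays in a small fixed ball, and $|W_i|\le1$ for $i\ne p$. Every quadratic term in \eqref{john} has a factor of index different from $p$. The right-hand side is therefore $O(|W|)$, and Gronwall's lemma gives
\[
\|Z(t)\|_{L^\infty}\lesssim\|W(t)\|_{L^1}\lesssim h.
\]
Let $x_i(t)$ be an $i$-characteristic and let $k\ne i$. By \eqref{john},
\[
\frac d{dt}\int_{-\infty}^{x_i(t)}|W_k|\,dx=(\lambda_i-\lambda_k)|W_k|(t,x_i(t))+O(h).
\]
Strict hyperbolicity yields $\int_{t_0}^{T'}|W_k|(t,x_i(t))\,dt\lesssim h$.

If $i\ne p$, then along $x_i$ we have $|\frac d{dt}W_i|\lesssim|W_i|+\sum_{k\ne i}|W_k|$. Hence $|W_i|\lesssim h$. For small $h$, these bounds improve the assumptions made on $[t_0,T']$. They thus hold on $[t_0,T]$ for as long as the solution exists.

Along the $p$-characteristic issued from $0$, the function $y_h=-W_p$ now satisfies
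\[
y_h'=(1+O(h))y_h^2-(\gamma a+O(h))y_h+O(h),\qquad y_h(t_0)=m+O(h).
\]
Suppose that the solution exists on $[t_0,T]$. Choose $\Lambda>2$ so that $y_h'\ge y_h^2/2$ whenever $y_h\ge\Lambda$. By comparison with \eqref{riccati} on a compact subinterval of $[t_0,T_0)$, $y_h$ exceeds $\Lambda$ before $T_0$ if $h$ is small. It then blows up within a time $2/\Lambda<1$, a contradiction. So the lifespan is at most $T$. Since $Z=O(h)$, it is the gradient that blows up. \qed

\subsection{The two equivalences}

(a) Condition $(H_\gamma)$ is preserved, with the same $M$, when the time origin is moved forward. So it is sufficient, by Theorem \ref{thm:global}(i). If it fails, then for any $\e_0$ there is $t_0$ with $\beta_\gamma(t_0)>2C_*b(t_0)/\e_0$. Apply Theorem \ref{thm:blowup} with $m=\e_0/(2C_*b(t_0))$ and $\delta=\e_0/2$.

(b) If $\beta_\gamma(0)=\infty$, Theorem \ref{thm:blowup} applies with arbitrarily small $m$ and $\delta$. If $\beta_\gamma(0)<\infty$, then $\lim b'\le\gamma$, since otherwise $\exp(-\gamma\int_0^ta)\gtrsim(1+t)^{-1}$. Apply Theorem \ref{thm:global}(ii) when $\lim b'<\gamma$, and Theorem \ref{thm:border} when $\lim b'=\gamma$. \qed

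\section{Application to the compressible Euler system}\label{sec:euler}

Let $P$ be smooth with $P'(\bar\rho)>0$. By a scaling that leaves $b$ unchanged, we may assume $\bar\rho=P'(\bar\rho)=1$. The mechanical energy is an entropy for \eqref{euler}, condition (S) holds, and the normal form variable is $Z=(\rho-1,u)$.

The acoustic eigenvectors $(1,\pm\omega)/\sqrt2$ have damping rate $1/2$, and the vortical ones have rate $1$. Thus $\gamma=1/2$, and Theorem \ref{thm:global}(i) applies under $(H_{1/2})$. For $b=(1+t)/K$ this is the range $K>2$ of \cite{CPSZ}. For square integrable data, one can go further when $d\ge2$.

\begin{thm}\label{thm:eulerglobal}
Let $d\ge2$. Set $\nu=2/3$ if $d=2$, and $\nu=1$ if $d\ge3$. Assume $(H_\nu)$ and $\inf b>0$. If $\|(\rho_0-1,u_0)\|_{\B^{d/2+1}_{2,1}}$ is small enough, then \eqref{euler} has a unique global solution with $(\rho-1,u)\in C_b(\R_+;\B^{d/2+1}_{2,1})$.

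In particular, for $b=(1+t)/K$, this holds when $K>3/2$ for $d=2$, and when $K>1$ for $d\ge3$.
\end{thm}

\begin{thm}\label{thm:eulerblowup}
Let $d\ge2$, $P(\rho)=\rho^\kappa/\kappa$ with $\kappa>1$, and $b=(1+t)/K$ with $0<K<(5-d)/2$. For every $s\ge0$ there are data with $u_0=0$ and $\rho_0-1\in C_c^\infty(\R^d)$, arbitrarily small in $H^s$, for which \eqref{euler} has no global $C^1$ solution with $\rho>0$.
\end{thm}

\begin{rem}
The thresholds $3/2$ and $1$ are thus sharp for $d=2$ and $d=3$, both in $\B^{d/2+1}_{2,1}$ and in every $H^s$ with $s>d/2+1$. Theorem \ref{thm:eulerglobal} removes the irrotationality assumption of \cite{HY} in the ranges it covers. Theorem \ref{thm:eulerblowup} does not conflict with \cite{HWY,HY}, because its data have large supports. It shows that the smallness condition in those papers cannot be made independent of the support when $3-d<K<(5-d)/2$.

We do not settle the endpoints $K=3/2$ for $d=2$ and $K=1$ for $d=3$. For $d\ge4$, the values $K\le1$ not covered by Theorem \ref{thm:eulerblowup} also remain open.
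\end{rem}

\subsection{Proof of Theorem \ref{thm:eulerglobal}}

Let $\e=\|Z_0\|_{\B^{d/2+1}_{2,1}}$. Constants may now depend on $b$. Let $w$ and $\nu_1<\nu$ be given by Lemma \ref{lem:weight}. Choose a finite $p$, with $p>4$ if $d=2$ and $p>2$ if $d\ge3$, such that
\[
\sigma:=1-1/p\quad\text{satisfies}\quad\sigma\nu_1<1/2.
\]
This is possible by the definition of $\nu$. Fix $\gamma'\in(\sigma\nu_1,1/2)$. For such $p$ we have the Strichartz estimate \cite{KT}
\begin{equation}\label{strichartz}
\|e^{it|D|}\ddj f\|_{L^p(\R;L^\infty)}\lesssim2^{j(d/2-1/p)}\|\ddj f\|_{L^2}.
\end{equation}

Since $b'\le M$, we have $\int_0^\infty a=\infty$. Define $t_m$ by $\int_0^{t_m}a=m$ for integers $m\ge0$. On $[t_m,t_{m+1}]$ we have $(\log b)'\le Ma$, so $t_{m+1}-t_m\le e^Mb(t_m)$. For $T<T^*$, let $I_m=[t_m,t_{m+1}]\cap[0,T]$ and
\[
\Psi:=\|Z\|_{\dB^0_{\infty,1}}+\|Z\|_{\dB^1_{\infty,1}}.
\]
We assume, for a small fixed $\delta$, that
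\begin{equation}\label{boot}
\sup_{[0,T]}\|Z\|_{L^\infty}\le\delta\qquad\text{and}\qquad\sup_m\int_{I_m}\Psi\,dt\le\delta,
\end{equation}
and we prove the same bounds with $C\e$ in place of $\delta$. Note that \eqref{boot} implies
\begin{equation}\label{gronwall}
\int_\tau^t(\Theta+\Psi)\le C\delta\Big(1+\int_\tau^ta\Big)\qquad(0\le\tau\le t\le T).
\end{equation}

\subsubsection*{Step 1: Decay of the energy}

Let $\cN=\cN_\sigma+\cN_{d/2+1}$ and $Y=w^\sigma\cN$. As $b$ is bounded below, \eqref{damping} gives
\[
Y'+(\gamma'-\sigma\nu_1)aY\le Ca\e+C\Theta Y.
\]
For small $\delta$, Gronwall's lemma and \eqref{gronwall} yield $Y\lesssim\e$. Since $\sigma<d/2$, we obtain
\begin{equation}\label{decay}
\|Z\|_{L^\infty}\lesssim\cN\lesssim\e b^{-\sigma}\lesssim\e.
\end{equation}
Fix $m$ with $t_m<T$, and put $\bar e_j=\sup_{I_m}e_j$. We have $\int_{I_m}(a+\Theta)\lesssim1$. Hence \eqref{Ns} gives $\cN\lesssim\cN(t_m)$ on $I_m$, and \eqref{lyap} gives
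\[
\sup_{I_m}z_j\lesssim z_j(t_m)+\int_{I_m}(a+\Theta)e_j\,dt.
\]
Summing with the help of \eqref{envelope}, we find
\begin{equation}\label{ebar}
\sum_j\big(2^{j\sigma}+2^{j(d/2+1)}\big)\bar e_j\lesssim\cN(t_m)\lesssim\e\,b(t_m)^{-\sigma}.
\end{equation}

\subsubsection*{Step 2: The acoustic part}

Write $u=v+\mathbb Qu$, where $v$ is divergence free and $\mathbb Qu$ is a gradient. The function $\psi_j=\ddj(\rho-1+i|D|^{-1}\dv u)$ controls $\ddj(\rho-1)$ and $\ddj\mathbb Qu$ in $L^\infty$. By \eqref{semilinear} and \eqref{Fj},
\[
(\partial_t-i|D|)\psi_j=h_j,\qquad\|h_j\|_{L^2}\lesssim\big(a+\Theta+2^j\|Z\|_{L^\infty}\big)e_j.
\]
Thus \eqref{boot} gives $\int_{I_m}\|h_j\|_{L^2}\,dt\lesssim(1+2^j)\bar e_j$.

To avoid losing a derivative, we subdivide time as in Bahouri and Chemin \cite{BC}. Split $I_m$ into at most $2+2^j$ intervals, on each of which $\int\|h_j\|_{L^2}\,dt\lesssim\bar e_j$. On each of them apply \eqref{strichartz} and Duhamel's formula, using $\|\psi_j\|_{L^2}\lesssim\bar e_j$ at the left endpoint. Summing $p$-th powers gives
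\[
\|\psi_j\|_{L^p(I_m;L^\infty)}\lesssim(1+2^j)^{1/p}\,2^{j(d/2-1/p)}\bar e_j.
\]
Now $|I_m|^{1-1/p}\lesssim b(t_m)^\sigma$ and $d/2-1/p\ge\sigma$. By H\"older's inequality and \eqref{ebar},
\begin{equation}\label{acoustic}
\int_{I_m}\sum_j(1+2^j)\|\psi_j\|_{L^\infty}\,dt\lesssim b(t_m)^\sigma\sum_j\big(2^{j\sigma}+2^{j(d/2+1)}\big)\bar e_j\lesssim\e.
\end{equation}

\subsubsection*{Step 3: The vortical part}

Let $\Omega_{kl}=\partial_ku_l-\partial_lu_k$ and $\mathcal W=\|v\|_{L^2}+\|\Omega\|_{\dB^0_{\infty,1}}$. We claim that
\begin{equation}\label{vort}
\mathcal W'+a\mathcal W\le C\Psi\mathcal W.
\end{equation}
Up to a gradient, the velocity equation reads $\partial_tv+u\cdot\nabla v+v\cdot\nabla\mathbb Qu+av=0$. Its scalar product with $v$ gives \eqref{vort} for the first term of $\mathcal W$.

For the second term, with summation over $i$,
\[
\partial_t\Omega_{kl}+a\Omega_{kl}+\partial_k(u_i\Omega_{il})-\partial_l(u_i\Omega_{ik})=0.
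\]
Write $\ddj(u_i\Omega_{il})=\dot S_{j-1}u_i\,\ddj\Omega_{il}+R_{j,l}$. The spectrum of $R_j$ lies in a ball of radius $C2^j$. Bony's decomposition gives
\[
\|R_j\|_{L^\infty}\lesssim2^{-j}\|\nabla u\|_{L^\infty}\sum_{|j'-j|\le4}\|\dot\Delta_{j'}\Omega\|_{L^\infty}
+\|\Omega\|_{\dB^0_{\infty,1}}\sum_{j'\ge j-3}\|\dot\Delta_{j'}u\|_{L^\infty}.
\]
Hence $\sum_j2^j\|R_j\|_{L^\infty}\lesssim\Psi\|\Omega\|_{\dB^0_{\infty,1}}$. Since $\partial_k\Omega_{il}-\partial_l\Omega_{ik}=\partial_i\Omega_{kl}$, we have
\[
\big\|(\partial_t+\dot S_{j-1}u\cdot\nabla+a)\ddj\Omega\big\|_{L^\infty}\lesssim\|\nabla u\|_{L^\infty}\|\ddj\Omega\|_{L^\infty}+2^j\|R_j\|_{L^\infty}.
\]
Integrating along the flow of $\dot S_{j-1}u$ and summing over $j$ proves \eqref{vort}.

It follows that $(w\mathcal W)'+(1-\nu_1)aw\mathcal W\le C\Psi w\mathcal W$. As $\nu_1<1$, \eqref{gronwall} gives $\mathcal W\lesssim\e a$ for small $\delta$. By Bernstein's inequality, $\|v\|_{\dB^0_{\infty,1}}+\|v\|_{\dB^1_{\infty,1}}\lesssim\mathcal W$. The integral of this quantity over $I_m$ is therefore $O(\e)$.

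Together with \eqref{acoustic}, this yields $\int_{I_m}\Psi\,dt\lesssim\e$ for every $m$. In view of \eqref{decay}, the bounds \eqref{boot} improve when $\e\ll\delta$, so they hold for all $T<T^*$. Then \eqref{L2}, \eqref{decay} and the continuation criterion complete the proof. \qed

\subsection{Proof of Theorem \ref{thm:eulerblowup}}

We use an exponential test function, as Lai and Schiavone \cite{LS} did for damped Euler flows following \cite{YZ}. The data are concentrated on a thin cap of a large ball, as in Knapp's example and in Lindblad's counterexamples \cite{Lindblad}.

\subsubsection*{Step 1: Reduction to a differential inequality}

Write $x=(x_1,x')$, and fix a nonzero smooth $\chi\ge0$ supported in $\{-2\le x_1\le-1,\ |x'|\le1\}$. For $\e>0$ and $L\ge2$, let
\[
\rho_0=1+\e L^{-(d-1)/4}\chi(x_1,x'/\sqrt L),\qquad u_0=0.
\]
Then $\|\rho_0-1\|_{H^s}\le C_s\e$, uniformly in $L$. The support of $\rho_0-1$ lies in the ball of center $(-L,0)$ and radius $L$.

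Suppose that a $C^1$ solution with $\rho>0$ exists on $[0,L]$. On compact sets, $Z$ solves the linear acoustic system with a source $O(|Z|)$. By the energy estimate in cones, $Z(t)$ is supported in the concentric ball $\mathcal B_t$ of radius $L+t$. For $t\le L$, the section of $\mathcal B_t$ at $x_1=t-\ell$ has radius at most $2\sqrt{L\ell}$. Hence
\[
\int_{\mathcal B_t}e^{x_1}dx\le\mathcal Ve^t,\qquad\mathcal V:=C_dL^{(d-1)/2}.
\]

Let $X(t)=\int(\rho-1)e^{x_1}dx$ and $\Pi(z)=P(1+z)-P(1)-z$. The function $\Pi$ is convex and nonnegative, and $\Pi(0)=0$. From \eqref{euler}, we get $X'=\int\rho u_1e^{x_1}dx$ and
\[
X''+aX'-X=\int\big(\rho u_1^2+\Pi(\rho-1)\big)e^{x_1}dx\ge0.
\]
Since $X(0)>0$ and $X'(0)=0$, the function $X$ stays positive. Put $z=X/(\mathcal Ve^t)$. Apply Jensen's inequality on a set that contains $\mathcal B_t$ and has measure $\mathcal Ve^t$ for $e^{x_1}dx$. With $\theta=\min(\kappa,2)$, we obtain
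\begin{equation}\label{ode}
\mathcal Lz:=z''+(2+a)z'+az\ge\Pi(z)\ge c\min(z^2,z^\theta)\qquad\text{on }[0,L].
\end{equation}
Moreover $z(0)=c'\e L^{-(d-1)/4}$ with $c'>0$ independent of $\e$ and $L$, and $z'(0)=-z(0)$.

\subsubsection*{Step 2: An upper bound for $z(0)$}

Let $\tau=1+t$ and $k=K/2\in(0,1)$. The formal adjoint of $\mathcal L$ satisfies
\[
\mathcal L^*\tau^\alpha=(K-2\alpha)\tau^{\alpha-1}+(\alpha-1)(\alpha-K)\tau^{\alpha-2}.
\]
In particular, $\mathcal L^*\tau^k=k(1-k)\tau^{k-2}\le\frac14\tau^{k-2}$ and $\mathcal L^*\tau^{k-1}\ge2\tau^{k-2}$. The function $\phi=\tau^k-\frac18\tau^{k-1}$ therefore satisfies
\[
\mathcal L^*\phi\le0,\qquad\phi\sim\tau^k,\qquad|\phi'|\lesssim\phi,\qquad(1+K)\phi(0)-\phi'(0)=\tfrac34+\tfrac78k.
\]
Let $\zeta(t)=\zeta_0(t/L)$, where $\zeta_0$ is smooth with values in $[0,1]$, equal to $1$ near $0$ and to $0$ near $1$. With $N=2\theta/(\theta-1)\ge4$, we have $\mathcal L^*(\phi\zeta^N)\le CL^{-1}\phi\zeta^{N-2}$. Multiplying \eqref{ode} by $\phi\zeta^N$ and integrating by parts gives
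\[
\tfrac34z(0)+c\int_0^L\min(z^2,z^\theta)\phi\zeta^Ndt\le CL^{-1}\int_0^Lz\phi\zeta^{N-2}dt.
\]
Apply Young's inequality with exponent $2$ where $z\le1$, and with exponent $\theta$ where $z>1$. Since $\theta(N-2)=N$ and $\theta/(\theta-1)\ge2$,
\[
CL^{-1}z\zeta^{N-2}\le c\min(z^2,z^\theta)\zeta^N+C'L^{-2}.
\]
We conclude that
\[
\e L^{-(d-1)/4}\lesssim z(0)\lesssim L^{-2}\int_0^L\phi\,dt\lesssim L^{K/2-1}.
\]
If $K<(5-d)/2$, this fails for any fixed $\e>0$ once $L$ is large. \qed

\appendix

\section{Derivation of the normal form}\label{app:normal}

We recall the construction of \cite{KY}. By Definition \ref{def:entropy}, near $\bar V$ we can write $G_2=-\ell(V)U_2$, with $\ell(\bar V)$ symmetric positive definite. Let $H=D^2\eta(\bar V)$ and $H_1=H_{11}-H_{12}H_{22}^{-1}H_{21}$, and define
\[
Z_1=H_1^{1/2}(V_1-\bar V_1),\qquad Z_2=H_{22}^{-1/2}U_2.
\]
Then $|DZ(\bar V)y|^2=Hy\cdot y$ for all $y$. So $V\mapsto Z$ is a local diffeomorphism, and the symmetrizer $\mathcal S=(DZ)^{-\top}D^2\eta\,(DZ)^{-1}$ equals $I$ at $0$. The source $a\,DZ\,G$ has the form \eqref{normal}, with $L(0)=H_{22}^{1/2}\ell(\bar V)H_{22}^{1/2}$. The equation for $Z_1$ remains conservative, and the equilibria are given by $Z_2=0$.

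The relative entropy $\widetilde\eta=\eta(V)-\eta(\bar V)-\nabla\eta(\bar V)\cdot(V-\bar V)$ is comparable to $|Z|^2$. Since $D^2\eta\,DF^k$ is symmetric, it has a flux $\widetilde q=O(|Z|^2)$, and
\[
\partial_t\widetilde\eta+\dv\widetilde q=-a\,\ell(V)U_2\cdot U_2\le0
\]
near $\bar V$. Integration gives \eqref{L2}.

\section{Proof of Lemma \ref{lem:nonlinear}}\label{app:tools}

Meyer's decomposition reads
\[
q(Z)=\sum_km_k\dot\Delta_kZ,\qquad m_k=\int_0^1Dq(\dot S_kZ+\tau\dot\Delta_kZ)\,d\tau,
\]
with $\|\nabla^lm_k\|_{L^\infty}\lesssim2^{kl}$ for all $l\ge0$. By Bernstein's inequality,
\begin{equation}\label{meyer}
\|\ddj q(Z)\|_{L^2}\lesssim\sum_k\min\big(1,2^{(d+2)(k-j)}\big)z_k.
\end{equation}
For the function $q(Z)Z$, the bounds on $m_k$ carry an additional factor $\|Z\|_{L^\infty}$. This proves the first estimate.

Let $f=q(Z)$ and $g=\nabla Z$. With the paraproducts $T$ and $T'$ of \cite{BCD},
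\[
[\ddj,f]g=[\ddj,T_f]g+\ddj T'_gf-T'_{\ddj g}f.
\]
The first term is bounded in $L^2$ by $C\|\nabla f\|_{L^\infty}\sum_{|k-j|\le4}z_k$. The other two are bounded by $C\|g\|_{L^\infty}\sum_{k\ge j-3}\|\dot\Delta_kf\|_{L^2}$, and this last sum is $O(e_j)$ by \eqref{meyer}. This proves the second estimate. The third follows from $\ddj(fg)=f\ddj g+[\ddj,f]g$. \qed

\begin{thebibliography}{99}\small
\bibitem{BC} H. Bahouri and J.-Y. Chemin, \'Equations d'ondes quasilin\'eaires et estimations de Strichartz, Amer. J. Math. 121 (1999).
\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.
\bibitem{BZ} K. Beauchard and E. Zuazua, Large time asymptotics for partially dissipative hyperbolic systems, Arch. Ration. Mech. Anal. 199 (2011).
\bibitem{CD} T. Crin-Barat and R. Danchin, Partially dissipative hyperbolic systems in the critical regularity setting: the multi-dimensional case, arXiv:2105.08333.
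\bibitem{CPSZ} T. Crin-Barat, X. Pan, L.-Y. Shou and Q. Zhu, Compressible Euler equations with time-dependent damping in the critical regularity setting: global well-posedness and strong relaxation limit, arXiv:2512.07516.
\bibitem{CSZ} T. Crin-Barat, L.-Y. Shou and Q. Zhu, Long-time dynamics of partially dissipative hyperbolic systems with non-autonomous coefficients, arXiv:2609.11329.
\bibitem{HN} B. Hanouzet and R. Natalini, Global existence of smooth solutions for partially dissipative hyperbolic systems with a convex entropy, Arch. Ration. Mech. Anal. 169 (2003).
\bibitem{HWY} F. Hou, I. Witt and H. Yin, On the global existence and blowup of smooth solutions of 3-D compressible Euler equations with time-depending damping, arXiv:1510.04613.
\bibitem{HY} F. Hou and H. Yin, On the global existence and blowup of smooth solutions to the multi-dimensional compressible Euler equations with time-depending damping, arXiv:1606.08935.
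\bibitem{John} F. John, Formation of singularities in one-dimensional nonlinear wave propagation, Comm. Pure Appl. Math. 27 (1974).
\bibitem{KY} S. Kawashima and W.-A. Yong, Dissipative structure and entropy for hyperbolic systems of balance laws, Arch. Ration. Mech. Anal. 174 (2004).
\bibitem{KT} M. Keel and T. Tao, Endpoint Strichartz estimates, Amer. J. Math. 120 (1998).
\bibitem{LS} N.-A. Lai and N. M. Schiavone, Lifespan estimates for the compressible Euler equations with damping via Orlicz spaces techniques, arXiv:2211.11377.
\bibitem{LNZ} J. Lin, K. Nishihara and J. Zhai, Critical exponent for the semilinear wave equation with time-dependent damping, Discrete Contin. Dyn. Syst. 32 (2012).
\bibitem{Lindblad} H. Lindblad, Counterexamples to local existence for quasilinear wave equations, Math. Res. Lett. 5 (1998).
\bibitem{LSL} Liu, Sheng and Lai, MR4770303; cited here from \cite{CSZ}.
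\bibitem{MZ} C. Mascia and K. Zumbrun, Stability of large-amplitude shock profiles of general relaxation systems, SIAM J. Math. Anal. 37 (2005).
\bibitem{Pan1} X. Pan, Global existence of solutions to 1-d Euler equations with time-dependent damping, Nonlinear Anal. 132 (2016).
\bibitem{Pan2} X. Pan, Blow up of solutions to 1-d Euler equations with time-dependent damping, J. Math. Anal. Appl. 442 (2016).
\bibitem{SK} Y. Shizuta and S. Kawashima, Systems of equations of hyperbolic-parabolic type with applications to the discrete Boltzmann equation, Hokkaido Math. J. 14 (1985).
\bibitem{SXZ} L.-Y. Shou, J. Xu and P. Zhang, Sharp decay characterization for partially dissipative hyperbolic systems of balance laws, arXiv:2507.11450.
\bibitem{Sug1} Y. Sugiyama, Singularity formation for the 1D compressible Euler equations with variable damping coefficient, Nonlinear Anal. 170 (2018).
\bibitem{Sug2} Y. Sugiyama, Global existence for the 1D compressible Euler equations with time-decaying damping and spatial perturbations, arXiv:2611.24337.
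\bibitem{Wirth} J. Wirth, Diffusion phenomena for partially dissipative hyperbolic systems, arXiv:1110.0797.
\bibitem{XK} J. Xu and S. Kawashima, Global classical solutions for partially dissipative hyperbolic system of balance laws, arXiv:1202.6098.
\bibitem{Yong} W.-A. Yong, Entropy and global existence for hyperbolic balance laws, Arch. Ration. Mech. Anal. 172 (2004).
\bibitem{YZ} B. Yordanov and Q. S. Zhang, Finite time blow up for critical wave equations in high dimensions, J. Funct. Anal. 231 (2006).
\end{thebibliography}

\end{document}
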